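# Weakly resonant Vlasov bifurcations: validity of the reduced dynamics and a logarithmic normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barré, Métivier and Yamaguchi formally reduced the weakly resonant bifurcation of a nonhomogeneous Vlasov state to a cubic Hamiltonian coupled to a Casimir. We prove a sharper reduction, with a power-law error, for monotone states in one dimension. It allows any smooth interaction, any number of critical modes, and a populated separatrix. The reduced potential contains a universal nonanalytic term proportional to $-|Q|^3/\log^4|Q|$. The cubic normal form is thus correct at leading order, but only logarithmically accurate. When its cubic coefficient vanishes, a new normal form takes over: it is always subcritical, and its amplitude scales as $\lambda^2\log^4\lambda$, where $\lambda$ is the growth rate. We also obtain the exact maximal amplitude over infinite time, and exclude damping of the nonlinear oscillations over a diverging number of periods.

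Plasmas, stellar systems and other collisionless media obey Vlasov equations, which have infinitely many stationary states and infinitely many conserved Casimirs. Near an instability threshold, one hopes to replace them by a much simpler universal model. This article asks when such a model can be finite dimensional, and how accurate it is.

For homogeneous states, the unstable mode usually resonates strongly with the particles. This leads to trapping scaling and to the Single Wave Model [3,4]; a codimension-two point was studied in [5]. For nonhomogeneous states with a real critical eigenvalue, the resonance is weak [2]. In that case Ref. [1] found a size 3 Jordan block and proposed the normal form

$$H_{\rm red}=P^2/2-\mu Q^2/2-QZ+Q^3, \tag{1}$$

where $Z$ is a Casimir perturbation. The derivation is a formal projection, supported by simulations of the Hamiltonian mean-field (HMF) model. It has no error estimate, and it leaves open whether a weak Landau damping has been missed.

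The rigorous results we know for nonhomogeneous HMF states stay away from this threshold. They cover orbital stability [6], instability [7], linear damping [8,9], and the nonlinear dynamics near stable states supported inside the separatrix [10]. At the threshold there are two difficulties. First, the continuous spectrum reaches zero, so there is no spectral gap for a center manifold. Second, the moving separatrix sweeps through populated orbits, where action-angle variables are singular.

We overcome both, and find that the separatrix changes the classification (Table I). We first prove the reduction, then derive the normal forms, and finally apply them to the HMF model.

**Table I.** Weakly resonant bifurcations with Casimir coupling and one critical mode. The scaling is the amplitude at which nonlinear effects matter.

| Cubic coefficient | Nonlinear potential | Scaling | Status |
|---|---|---|---|
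| $c\ne0$ | $cQ^3$ | $(\lambda^4+Z)^{1/2}$ | Formal in [1]; proved here, with its leading correction |
| $c=0$ | $-\lvert Q\rvert^3/\log^4\lvert Q\rvert$ | $\lambda^2\log^4\lambda$ | This work |

Several tools are borrowed. The reduced energy built from rearrangements comes from stability theory [6,11]; a related formula is used for nonlinear response in [12]. Our effective mass is a classical form of the cranking mass [13]. Modulation at a degenerate point was used for solitary waves in [14]. Separatrix crossing is classical for slowly varying fields [15], but here the field is not known to be slow, and a different argument is needed.

*Dimension reduction: linear ingredients—* On $z=(q,p)\in\mathbb T\times\mathbb R$ we consider

$$\partial_tf+\{f,H[f]\}=0,\qquad H[f]=\frac{p^2}2+U_\mu(q)+V[f], \tag{2}$$

with $V[f](q)=\int v(q-q')f(q',p')\,dq'dp'$ and $\{a,b\}=\partial_qa\,\partial_pb-\partial_pa\,\partial_qb$. The interaction $v$ is smooth and even. The external potential $U_\mu$ is smooth and may vanish. Solutions are global and are transported by an area-preserving flow [16]. They conserve $\mathcal E(f)=\int(p^2/2+U_\mu+V[f]/2)f$. Unmarked integrals are over phase space, and $\|\cdot\|$ is the $L^1$ norm.

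Let $f_\mu=F_\mu(H_\mu)$, with $H_\mu=H[f_\mu]$, be stationary states depending smoothly on $\mu$. Write $\langle\cdot\rangle$ for the microcanonical average on a level set of $H_0$. We make three hypotheses.

**(H1)** $F_\mu(E)$ is smooth and positive, and $F_\mu'\le-c_0F_\mu$ for some $c_0>0$. The function $F_\mu$ and its derivatives in $(\mu,E)$ are $O(e^{-c_0E})$.

**(H2)** The potential $H_0-p^2/2$ has exactly two critical points, both nondegenerate. At its maximum $q_c$ it has value $E_c$ and second derivative $-\nu^2$, with $\nu>0$.

**(H3)** The state $f_0$ is marginal. That is, the energy–Casimir form

$$\mathcal Q(u)=\int\frac{u^2}{|F_0'(H_0)|}+\int uV[u],\qquad\langle u\rangle=0,$$

is nonnegative and has a kernel of dimension $d\ge1$.

If the potentials are even in $q$, one may restrict (H3) and all initial data to the invariant class $f(-z)=f(z)$, as in the example of [1]. Otherwise, when $U_\mu=0$, the translation mode counts as one of the $d$ modes.

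Let $\psi=(\psi_1,\dots,\psi_d)$ be a basis of the kernel, and set $\phi=V[\psi]$. The Euler–Lagrange equation of $\mathcal Q$ gives

$$\psi=F_0'(H_0)(\phi-\langle\phi\rangle),$$

so the matrix $B_{ij}=\int\phi_i\psi_j$ is negative definite. The two rotating orbits of a given energy assign the same average to $\phi$. Hence $\{\chi,H_0\}=\phi-\langle\phi\rangle$ has a unique solution $\chi$ with zero mean on each periodic orbit. Define

$$m_{ij}=\int|F_0'(H_0)|\chi_i\chi_j,\qquad \sigma=\oint[\phi(q)-\phi(q_c)]\,dt,\qquad\kappa=\frac{\pi^2\nu^2}{48}|F_0'(E_c)|, \tag{3}$$

where $\oint$ runs over both branches of the separatrix. The matrix $m$ is positive definite. It is finite by Lemma 1 below, which expresses the weakness of the resonance.

*Dimension reduction: nonlinear estimates—* For small $Q\in\mathbb R^d$, set $h_Q=H_\mu+Q\cdot\phi$. We use the following notation:

- $A_Q(E)$ is the area of $\{h_Q<E\}$, $E_Q(a)$ is its inverse, and $T_Q=A_Q'$.
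- $\langle\cdot\rangle_Q$ is the average on a level set of $h_Q$, so that $\partial_QE_Q=\langle\phi\rangle_Q$.
- $x$ is $h_Q$ minus its separatrix value, and $L=1+\log_+(1/|x|)$.
- $f^*(a)$ is the decreasing rearrangement of $f$ as a function of area.

The state with the Casimirs of $f_\mu$ that decreases with $h_Q$ is $f^Q=f_\mu^*(A_Q(h_Q))$. Fix $K\ge1$. For small $\varepsilon$ we take

$$f(0)=(1+g)f^{Q_0},\qquad \eta=\sup|g|,\qquad Z=-\int\langle\phi\rangle gf_0,\qquad P_0=\int\chi gf_0,$$

and assume

$$|\mu|,|Q_0|\le K\varepsilon^2,\qquad\eta\le K\varepsilon^3,\qquad|Z|\le K\varepsilon^4. \tag{4}$$

The function $g$ need only be measurable. Every small relative perturbation of $f_\mu$ is covered: take $Q_0=0$ and $\varepsilon^4=\mu^2+|Z|+\eta^{4/3}$.

The amplitude of the solution and the reduced potential are

$$Q(t)=B^{-1}\int\phi\,(f(t)-f_\mu),\qquad\Phi(Q)=\int h_Q(f^Q-f_\mu)-\tfrac12Q\cdot BQ-Z\cdot Q. \tag{5}$$

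Set $\gamma=1/14$ and $\ell=\log(1/\varepsilon^2)$. We write $a\lesssim b$, or $a=\tilde O(b)$, if $|a|\le C\ell^kb$. The constants $C,k$ depend only on the family and on $K$.

**Theorem 1.** *Assume (H1)–(H3) and (4), with $\varepsilon$ small. Let $t_*\le\infty$ be the first time at which $|Q|=2K\varepsilon^2$.*

*(a) For all $t<t_*$,*

$$\|f(t)-f^{Q(t)}\|\le C\varepsilon^3,\qquad\Phi(Q(t))\le\Phi(Q_0)+C\eta^2+\tilde O(\varepsilon^{6+\gamma}).$$

*(b) There are $C^1$ functions $X,P$, with $X(0)=Q_0+\tilde O(\varepsilon^{2+\gamma})$ and $P(0)=P_0+\tilde O(\varepsilon^{3+\gamma})$, such that for $t\le\min(t_*,\varepsilon^{-1-\gamma})$ we have $P\lesssim\varepsilon^3$ and*

$$X=Q+\tilde O(\varepsilon^{2+\gamma}),\quad m\dot X=P+\tilde O(\varepsilon^{3+\gamma}),\quad\dot P=-\nabla\Phi(X)+\tilde O(\varepsilon^{4+\gamma}). \tag{6}$$

To prepare the proof, let $\zeta=f^*-f_\mu^*$. This function is conserved, and $|\zeta|\le\eta f_\mu^*$ because rearrangement preserves order. For any $Q=O(\varepsilon^2)$, write

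$$r=f-f^Q=\zeta(A_Q(h_Q))+\hat r,\qquad D=\int h_Q\hat r,\qquad\psi^Q=\partial_Qf^Q.$$

Let $\chi_Q,\xi_Q$ be the solutions, with zero mean on each orbit, of

$$\{\chi_Q,h_Q\}=\phi-\langle\phi\rangle_Q,\qquad\{\xi_Q,h_Q\}=\chi_Q.$$

Finally set $\Delta=\varepsilon^{2-\gamma}$. The next four lemmas are proved in the Supplemental Material (SM) below.

**Lemma 1.** *The function $\chi_Q$ is odd in $p$, and $\xi_Q$ is even. Both are $O(L^k)$. Their first derivatives in $(z,\mu,Q)$, and those of $\langle\phi\rangle_Q$, are $O(L^k(1+1/|x|))$. Moreover $|\psi^Q|\le CLe^{-c_0p^2/2}$ and $\|\psi^Q-\psi\|\lesssim\varepsilon^2$.*

**Lemma 2.** *We have $D\ge0$ and $|\int b(h_Q)\hat r|\le{\rm Lip}(b)D$. There are $c_1,d_0>0$ such that $D\le d_0$ implies*

$$\int(1+|p|)|r|\le C(\sqrt D+\eta),\qquad D+\tfrac12\int rV[r]\ge c_1D-C\eta^2-C\Big|\int\phi r\Big|^2.$$

**Lemma 3.** *For $f=f(0)$ and $Q=Q_0$, we have $D\le C\eta^2+\tilde O(\varepsilon^7)$. For every $Q=O(\varepsilon^2)$, we have $\int\langle\phi\rangle_Q\zeta\,da=-Z+\tilde O(\varepsilon^{4+\gamma})$.*

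**Lemma 4.** *Suppose that $|Q|\le2K\varepsilon^2$ and $|\dot Q|+\|H[f]-h_Q\|_{C^2}\le C\varepsilon^3$ on $[0,t_1]$, with $t_1\le\varepsilon^{-1-\gamma}$. Then $\int_{|x|\le2\Delta}|r(t_1)|\lesssim\varepsilon^{4+\gamma}$.*

*Proof of Theorem 1.* We use the bounds $\nabla^j\Phi=O(\varepsilon^{6-2j})$, $j\le2$. They follow from Theorem 2 below, whose proof is independent of this one.

Let $R=f^Q-f_\mu-Q\cdot\psi$. Lemma 1 gives $\|R\|\lesssim\varepsilon^4$. Since $\psi^Q$ has zero average on each level of $h_Q$,

$$\nabla\Phi=\int\phi R-Z. \tag{7}$$

*Step 1: energy.* The energy is quadratic in $f$, and $f-f_\mu=Q\cdot\psi+R+r$. Hence, for every $Q$,

$$\mathcal E(f)-\mathcal E(f_\mu)=\int h_Q(f-f_\mu)-\tfrac12Q\cdot BQ+\tfrac12\int(R+r)V[R+r].$$

We also have $\int h_Qr=D+\int E_Q\zeta\,da$. By Lemma 3 and $\partial_QE_Q=\langle\phi\rangle_Q$, the quantity

$$\Phi(Q)+D+\tfrac12\int(R+r)V[R+r]$$

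is therefore independent of $t$ and $Q$, up to $\tilde O(\varepsilon^{6+\gamma})$.

Compare its values at $(f(0),Q_0)$ and at $(f(t),Q(t))$. At the second point, (5) gives

$$\int\phi(R+r)=0, \tag{8}$$

so $\int\phi r=\tilde O(\varepsilon^4)$. As long as $D\le d_0$, Lemmas 2 and 3 and Young's inequality yield

$$\Phi(Q(t))+\tfrac12c_1D\le\Phi(Q_0)+C\eta^2+\tilde O(\varepsilon^{6+\gamma}).$$

Thus $D\le C\varepsilon^6$. The function $D$ is continuous in time, and it is initially small because $Q(0)=Q_0+O(\varepsilon^3)$. The bound therefore persists until $t_*$, which proves (a).

It follows that $\dot Q=B^{-1}\int p\phi'r$ is $O(\varepsilon^3)$. The field $W=H[f]-h_Q=V[R+r]$ is $O(\varepsilon^3)$ in $C^2$. Hence Lemma 4 applies.

*Step 2: momentum.* Let $\theta_Q=\theta(x/\Delta)$, where $\theta$ is smooth, vanishes on $[-1,1]$, and equals 1 outside $[-2,2]$. Define

$$P=\int\theta_Q\chi_Qf=\int\theta_Q\chi_Qr.$$

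The two expressions agree by parity. The first derivatives of $\theta_Q\chi_Q$ are $\tilde O(1/\Delta)$. With Lemma 1 this gives $P\lesssim\varepsilon^3$ and $P(0)-P_0\lesssim\eta(\varepsilon^2/\Delta+\Delta)$, as claimed.

We have $\{f^Q,\theta_Q\chi_Q\}=-\theta_Q\psi^Q$. Equation (2), an integration by parts and parity then give

$$\dot P=\int\theta_Q(\phi-\langle\phi\rangle_Q)r-\int W\theta_Q\psi^Q+\int\big[\{\theta_Q\chi_Q,W\}+\dot Q\cdot\partial_Q(\theta_Q\chi_Q)\big]r.$$

The last integral is $\tilde O(\varepsilon^6/\Delta)=\tilde O(\varepsilon^{4+\gamma})$. By (8), $\int W\psi=0$, so the middle integral is $\tilde O(\varepsilon^3\Delta)$.

For the first integral, Lemma 4 with (7) and (8) gives

$$\int\theta_Q\phi r=-\nabla\Phi(Q)-Z+\tilde O(\varepsilon^{4+\gamma}),$$

while Lemmas 2 and 3 give

$$\int\theta_Q\langle\phi\rangle_Qr=-Z+\tilde O(D/\Delta+\eta\Delta+\varepsilon^{4+\gamma}).$$

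Therefore $\dot P=-\nabla\Phi(Q)+\tilde O(\varepsilon^{4+\gamma})$.

*Step 3: position.* Define $mX=\int\theta_0\xi_0f$, where the index means $Q=0$ at the current $\mu$. We have $\int\theta_0\xi_0f_\mu=0$. An integration by parts gives

$$\int\theta_0\,\xi_0\otimes\psi^0=\int\theta_0|F_\mu'|\,\chi_0\otimes\chi_0=m+\tilde O(\varepsilon^2/\Delta).$$

Since $\|f-f_\mu-Q\cdot\psi^0\|\lesssim\varepsilon^3$, we get $X=Q+\tilde O(\varepsilon^{2+\gamma})$. By parity,

$$m\dot X=\int\theta_0\chi_0r+\int\{\theta_0\xi_0,Q\cdot\phi+W\}r=P+\tilde O(\varepsilon^5/\Delta).$$

Finally, replacing $\nabla\Phi(Q)$ by $\nabla\Phi(X)$ costs $\tilde O(\varepsilon^{4+\gamma})$. ∎

*Normal forms of the bifurcation—* It remains to expand $\Phi$. The profile $f_\mu^*$ is singular at the area of the original separatrix, and $E_Q$ is singular at the area of the displaced one. The overlap of these two singularities produces a nonanalytic term, computed in SM, part D.

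**Theorem 2.** *There are a symmetric matrix $\Lambda$ and a cubic form $\Gamma$ such that, uniformly for $\mu,Q=O(\varepsilon^2)$,*

$$\Phi(Q)=-Z\cdot Q-\frac\mu2\,Q\cdot\Lambda Q+\Gamma(Q)-\kappa\frac{|\sigma\cdot Q|^3}{\ell^4}+\mathcal R(Q), \tag{9}$$

*with $\nabla^j\mathcal R=o(\varepsilon^{6-2j}/\ell^4)$ for $j=0,1,2$.*

In the following corollaries, barred quantities are fixed as $\varepsilon\to0$, and $\eta=O(\varepsilon^3)$. The constant $K$ is taken large enough to contain the limiting trajectory.

**Corollary 1 (cubic normal form and its error).** *Let $(\mu,Z,Q_0,P_0)=(\varepsilon^2\bar\mu,\varepsilon^4\bar Z,\varepsilon^2\bar Q_0,\varepsilon^3\bar P_0)$. Let $\bar Q(s)$ be the motion starting from $(\bar Q_0,\bar P_0)$ under*

$$\tfrac12\bar P\cdot m^{-1}\bar P-\bar Z\cdot\bar Q-\tfrac{\bar\mu}2\bar Q\cdot\Lambda\bar Q+\Gamma(\bar Q). \tag{10}$$

*On any compact interval of its existence, uniformly in $s$,*

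$$\varepsilon^{-2}Q(s/\varepsilon)=\bar Q(s)+\ell^{-4}Q_1(s)+o(\ell^{-4}),$$

*where $Q_1(0)=Q_1'(0)=0$ and*

$$mQ_1''=[\bar\mu\Lambda-\nabla^2\Gamma(\bar Q)]Q_1+3\kappa|\sigma\cdot\bar Q|(\sigma\cdot\bar Q)\,\sigma.$$

*Proof.* Insert (9) into (6) and rescale. This gives the equations of (10), with the added force $3\kappa\ell^{-4}|\sigma\cdot\bar Q|(\sigma\cdot\bar Q)\sigma$ and errors $o(\ell^{-4})$. Gronwall's lemma bounds the deviation from $\bar Q$ by $O(\ell^{-4})$, so $t_*$ is not reached. Subtracting $\ell^{-4}Q_1$ and applying the lemma again gives the result. ∎

For $d=1$, write $\Gamma=cQ^3$. If $c,\Lambda\ne0$, then (10) is (1) up to units. Its error is exactly of order $\ell^{-4}$ unless $\sigma\bar Q\equiv0$. Higher polynomial terms, such as the quartic one mentioned in [1], contribute powers of $\varepsilon$ and cannot reproduce this error.

**Corollary 2 (long times).** *Let $d=1$ in Corollary 1.*

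*(i) Suppose that $\bar Q$ is periodic and nonconstant, and let $0<\gamma'<1/14$. Up to time $\varepsilon^{-1-\gamma'}$, each period of the rescaled amplitude is uniformly $o(1)$-close to a time translate of $\bar Q$.*

*(ii) Suppose that $c>0$, $\bar Z>0$, $Q_0=0$ and $\eta=o(\varepsilon^3)$. Then $t_*=\infty$, $\inf_{t\ge0}Q(t)=o(\varepsilon^2)$, and*

$$\sup_{t\ge0}Q(t)=(1+o(1))\,\frac{\mu\Lambda+\sqrt{\mu^2\Lambda^2+16cZ}}{4c}. \tag{11}$$

*In (ii), $P_0$ is allowed to be any $o(\varepsilon^3)$.*

*Proof.* (i) By (6), the time derivative of $P^2/2m+\Phi(X)$ is $\tilde O(\varepsilon^{7+\gamma})$. Its total change is thus $o(\varepsilon^6)$. By continuity, the rescaled pair $(X,P)$ stays near the same regular closed level curve of (10), and $t_*$ is not reached. Now apply Gronwall's lemma on each period.

(ii) The set where the potential in (10) is nonpositive has a component $[0,\bar Q_+]$. Both endpoints are simple zeros, and $\varepsilon^2\bar Q_+$ is the fraction in (11). Theorem 1(a) and continuity confine $Q/\varepsilon^2$ to an $o(1)$ neighborhood of this interval, so $t_*=\infty$. By (6) and Gronwall's lemma, $Q/\varepsilon^2$ comes within $o(1)$ of $\bar Q_+$ during the first oscillation. ∎

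**Corollary 3 (logarithmic normal form).** *Let $d=1$, $c=0$ and $\sigma\ne0$. Take*

$$(\mu,Z,Q_0,P_0)=(\varepsilon^2\ell^{-4}\bar\mu,\ \varepsilon^4\ell^{-4}\bar Z,\ \varepsilon^2\bar Q_0,\ \varepsilon^3\ell^{-2}\bar P_0).$$

*Then $\varepsilon^{-2}Q(\ell^2s/\varepsilon)$ converges, uniformly on compact intervals of existence, to the motion under*

$$H_{\log}=\frac{\bar P^2}{2m}-\bar Z\bar Q-\frac{\bar\mu\Lambda}2\bar Q^2-\kappa|\sigma|^3|\bar Q|^3. \tag{12}$$

*Proof.* After this rescaling, the errors in (6) are still $\tilde O(\varepsilon^\gamma)$, and $\mathcal R$ contributes $o(1)$. The force in (12) is locally Lipschitz, so Gronwall's lemma applies. ∎

On the unstable side of (12), the growth rate is $\lambda=(\mu\Lambda/m)^{1/2}\asymp\varepsilon/\ell^2$. The nonlinear amplitude is therefore $\varepsilon^2\asymp\lambda^2\log^4\lambda$. A smooth Hamiltonian would instead have a quartic term of either sign, and an amplitude of order $\lambda$. Here the sign is fixed, since $\kappa>0$. The potential is strictly concave on the unstable side, so (12) has no trapped oscillation there, whatever the sign of $Z$.

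*Explicit examples—* Take the HMF interaction $v=-\cos q$, symmetric data, and $H_\mu=p^2/2-M_\mu\cos q$ with $M_0>0$. Hypothesis (H2) holds. By the Cauchy–Schwarz inequality, (H3) is equivalent to

$$\int|F_0'(H_0)|\,(\cos q-\langle\cos q\rangle)^2=1, \tag{13}$$

which is the boundary of the stability criterion of [6]. Then $d=1$, $\phi=-\cos q$ and $B=-1$. The amplitude $Q(t)$ is exactly the perturbation of the magnetization. From (3),

$$\nu^2=M_0,\qquad\sigma=-\frac8{\sqrt{M_0}},\qquad\kappa|\sigma|^3=\frac{32\pi^2}{3\sqrt{M_0}}\,|F_0'(E_c)|.$$

The logarithmic term is thus always present. Fermi–Dirac profiles satisfy (H1), so the theorems apply at the threshold studied in [1]. A perturbation proportional to $\cos q\,e^{-\beta_Tp^2}$ has bounded $g$ when $\beta_T\ge\beta/2$, where $\beta$ is the inverse temperature.

Critical families can also be built without numerics. Normalize any profile $F$ obeying (H1) so that (13) holds with $M_0=1$. Set $F_\mu=(1+\mu)F$, $H_\mu=p^2/2-\cos q$ and $U_\mu=-\cos q-V[f_\mu]$. All hypotheses hold, with $\Lambda=1$. SM, part D, shows that $F$ can be chosen with $c\ne0$ or with $c=0$. Both rows of Table I therefore occur.

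*Discussion—* The weakly resonant bifurcation is governed by a finite-dimensional Hamiltonian, whose potential is not smooth. Three comments delimit this result.

- Corollary 2(i) answers the damping question of [1] at leading order, over a number of periods that diverges as a power of $1/\varepsilon$. It does not exclude damping at later times, and we do not claim that $1/14$ is optimal.
- The singular term depends on the profile only through $F_0'(E_c)$, once the potentials $H_0$ and $\phi$ are given. It depends on $Q$ only through $\sigma\cdot Q$, which is minus the first-order change of the separatrix area.
- Nonmonotone Bernstein–Greene–Kruskal modes and the radial orbit instability, both suggested in [1], lie outside our hypotheses. We also do not describe the large excursions that follow an escape.

## Supplemental Material

Throughout, $\varpi=(\mu,Q)$ is small, $\mathcal V=h_Q-p^2/2$, and $T=T_Q$. The potential $\mathcal V$ satisfies (H2), with $q_c,E_c,\nu$ depending smoothly on $\varpi$.

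### A. Orbits near the separatrix: proof of Lemma 1

*Periods.* For smooth $b(q)$, let

$$I_b=T\langle b\rangle_Q=2\int_{\mathcal V<E}\frac{b\,dq}{\sqrt{2(E-\mathcal V)}}.$$

This function is smooth for $x\ne0$, including at the bottom of the well by the Morse lemma. At large $E$ we have $T\asymp E^{-1/2}$. There $I_b$ and its $\varpi$-derivatives are $O(E^{-1/2})$, and each $E$-derivative gains a factor $1/E$.

Near $x=0$, for any fixed $N$,

$$I_b=\alpha_b\log(1/|x|)+\beta_b,\qquad\alpha_b|_{x=0}=2b(q_c)/\nu, \tag{S1}$$

with $\alpha_b,\beta_b$ of class $C^N$ in $(x,\varpi)$ across $x=0$. To see this, use $u=E_c-\mathcal V$ near $q_c$. By the Morse lemma, the local contribution is

$$2\int_{u>\max(0,-x)}\frac{w(u)\,du}{\sqrt{u(u+x)}},$$

with $w$ smooth and $w(0)=b(q_c)/\nu$. For both signs of $x$,

$$\int_{\max(0,-x)}^{u_0}\frac{du}{\sqrt{u(u+x)}}=2\log(\sqrt{u_0}+\sqrt{u_0+x})-\log|x|.$$

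Higher powers of $u$ reduce to this integral by differentiating $u^{n-1}\sqrt{u(u+x)}$. A Taylor remainder of $w$ of high order gives the convolution of a $C^N$ function with a locally integrable kernel. This proves (S1).

In particular, $T\asymp L$ and $T'=-2/(\nu x)+O(L)$ near $x=0$. The band $|x|\le\delta$ has area $O(\delta\log(1/\delta))$.

*Flow.* Let $\Theta_t$ be the flow of $h_Q$ and $Y$ its vector field. For small $x\ne0$,

$$|\partial_{z,\varpi}\Theta_t|\le C(1+|t|)/|x|. \tag{S2}$$

Indeed, $|Y|^2\ge|x|/C$ along the orbit. Write a first derivative of $\Theta_t$ as $a_1Y+a_2n$, with $n=\nabla h_Q/|Y|^2$. Differentiating $h_Q\circ\Theta_t=h_Q$ shows that $a_2=O(1)$. Project the variational equation on $Y$, using $\dot n\cdot Y=-n\cdot(DY)Y=O(1)$. This gives $|Y|^2\dot a_1=O(1)$. Since $a_1(0)=O(|x|^{-1/2})$, (S2) follows.

*The functions $\chi_Q,\xi_Q$.* The period $\tau$ of an orbit is $T$ inside the separatrix and $T/2$ outside. With $B_1(s)=s-\frac12$ and $B_2(s)=s^2-s+\frac16$, integration by parts verifies

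$$\chi_Q=\int_0^\tau B_1(t/\tau)\,\phi\circ\Theta_t\,dt,\qquad\xi_Q=-\frac\tau2\int_0^\tau B_2(t/\tau)\,\phi\circ\Theta_t\,dt.$$

The parities follow from time reversal. Near the separatrix, the bounds follow from (S1) and (S2). Elsewhere $\tau$, its first derivatives, and those of $\Theta_t$ for $0\le t\le\tau$ are bounded.

*The function $\psi^Q$.* Put $e=E_0(A_Q(h_Q))$, so that $f^Q=F_\mu(e)$. Comparing sublevel sets gives $|e-h_Q|\le C|Q|$. We have

$$\frac{df^Q}{dh_Q}=F_\mu'(e)\frac{T_Q(h_Q)}{T_0(e)}=O(Le^{-c_0p^2/2}),\qquad\psi^Q=\frac{df^Q}{dh_Q}\,(\phi-\langle\phi\rangle_Q). \tag{S3}$$

Take $C_1$ large. Outside the band $|x|\le C_1\varepsilon^2$, the distance from $e$ to the separatrix energy of $h_0$ is comparable to $|x|$. There, along the segment from $0$ to $\varpi$,

$$|\partial_\varpi\psi^Q|\le CL^k(1+1/|x|)e^{-c_0p^2/2},$$

and the integral of this bound is $\tilde O(1)$. Inside the band, $\psi^Q$ and $\psi$ each have norm $\tilde O(\varepsilon^2)$. Hence $\|\psi^Q-\psi\|\lesssim\varepsilon^2$. ∎

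The same splitting shows that

$$\|\langle\phi\rangle_Qf^Q-\langle\phi\rangle f_0\|\lesssim\varepsilon^2,\qquad\int|\langle\phi\rangle_Q-\langle\phi\rangle_{Q_0}|f_\mu^*\,da\lesssim\varepsilon^2. \tag{S4}$$

In the second bound, the averages are compared at equal area $a$.

### B. Rearrangement estimates: proofs of Lemmas 2 and 3

Write $h=h_Q$ and $\hat f=f^*(A_Q(h))=\hat F(h)$, so that $\hat r=f-\hat f$. Extend $\hat F$ as a constant below $\min h$. For $y>0$, the sets $\Sigma_y=\{f>y\}$ and $\hat\Sigma_y=\{\hat f>y\}=\{h<E^y\}$ have equal area. Therefore

$$\int b(h)\hat r=\int dy\int[b(h)-b(E^y)](1_{\Sigma_y}-1_{\hat\Sigma_y}).$$

For $b(h)=h$ the integrand is nonnegative. This proves $D\ge0$ and the Lipschitz bound.

Now let $b(z)$ be any function with $|b|\le1$. The integral of $h+b-E^y$ over a set is smallest for the set $\{h+b<E^y\}$. Apply this to $\Sigma_y$, subtract the integral over $\hat\Sigma_y$, and integrate in $y$. The result is

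$$D+\int b\hat r\ge-\int dz\int_0^{b(z)}[\hat F(h)-\hat F(h+s)]\,ds. \tag{S5}$$

The mean of $L$ over an interval with endpoint $x$ is at most $CL(x)$. So (S3) and $|\zeta|\le\eta f_\mu^*$ give

$$|\hat F(h)-\hat F(h+s)|\le C(|s|L+\eta)e^{-c_0p^2/2},\qquad|s|\le1. \tag{S6}$$

*The $L^1$ bound.* Let $\rho=\sqrt D+\eta$. If $\rho=0$, then $r=0$. Otherwise take $b=-\rho(1+|p|)\,{\rm sign}\,\hat r$ where $\rho(1+|p|)\le1$, and $b=0$ elsewhere. By (S5) and (S6), the first region contributes at most $C\rho$ to $\int(1+|p|)|\hat r|$. The second contributes at most $\rho\int(1+|p|)^2(f+\hat f)\le C\rho$, because the kinetic energy is bounded. Adding $\zeta$ costs $C\eta$.

*Coercivity.* Suppose that the last inequality of Lemma 2 fails with $c_1=1/n$ and $C=n$, along a sequence with $\varepsilon_n,D_n\to0$. Since $|\int rV[r]|\le C(D+\eta^2)$, we then have $D_n>0$ for large $n$, and

$$\eta_n+\Big|\int\phi r_n\Big|=o(\sqrt{D_n}),\qquad\limsup\frac{\int r_nV[r_n]}{2D_n}\le-1.$$

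The functions $u_n=\hat r_n/\sqrt{2D_n}$ are bounded in $L^1$ with weight $1+|p|$. A subsequence converges, against bounded continuous functions, to a measure $u$. Moreover $V[u_n]\to V[u]$ uniformly. Thus $\int\phi u=0$ and $\int uV[u]\le-1$.

Apply (S5) to $-\sqrt{2D_n}\,b$, with $b$ continuous and compactly supported. Divide by $2D_n$ and pass to the limit. Formula (S3) gives convergence almost everywhere, and (S6) gives uniform integrability. We obtain

$$\int bu\le\tfrac12+\tfrac12\int|F_0'(H_0)|b^2.$$

By duality, $u$ is a function with $\int u^2/|F_0'|\le1$. The Lipschitz bound gives $\int b(h)u_n=O(\sqrt{D_n})$ for Lipschitz $b$, so $\langle u\rangle=0$.

Hence $\mathcal Q(u)\le0$, and (H3) places $u$ in the span of the $\psi_i$. Since $B$ is invertible and $\int\phi u=0$, we get $u=0$. This contradicts $\int uV[u]\le-1$ and proves Lemma 2. ∎

*Initial data.* At $t=0$ and $Q=Q_0$, both $f$ and $\hat f$ lie between $(1\pm\eta)F_\mu(e)$. By (H1), $e$ varies by at most $C\eta$ on the symmetric difference of $\Sigma_y$ and $\hat\Sigma_y$. The derivative $dh/de=T_0(e)/T_Q(h)$ is bounded for $|x|\ge C_1\varepsilon^2$. So either $h$ varies by at most $C\eta$ on that set, or the set lies in $|x|\le C\varepsilon^2$. Integrating in $y$ gives

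$$D\le C\eta\|\hat r\|+C\varepsilon^2\int_{|x|\le C\varepsilon^2}|\hat r|\le C\eta^2+\tilde O(\varepsilon^7).$$

Splitting with $\theta_{Q_0}$ and using Lemma 2, we find $\int\langle\phi\rangle_{Q_0}\hat r\lesssim D/\Delta+\eta\Delta\lesssim\varepsilon^{4+\gamma}$. Since $\zeta(A_{Q_0}(h))=gf^{Q_0}-\hat r$, the bounds (S4) complete the proof of Lemma 3. ∎

### C. The separatrix layer: proof of Lemma 4

Let $z(t)$ be a characteristic of (2), and set $a(t)=A_{Q(t)}(h_{Q(t)}(z(t)))$. With $W=H[f]-h_Q$, in the region $|x|\le1$ we have

$$|\dot x|\le C_2\varepsilon^3,\qquad\dot a=T\,[\dot Q\cdot(\phi-\langle\phi\rangle_Q)-p\,\partial_qW]\quad(x\ne0). \tag{S7}$$

A particle with $|x(t_1)|\le2\Delta$ therefore satisfies $|x|\le C\Delta$ at all earlier times.

Divide $[0,t_1]$ into $O(\varepsilon^{-1-\gamma}/S)$ windows of length at most $S=\varepsilon^{-6\gamma}$. Let $\delta a$ be the change of $a$ over one window, as a function of the position $z$ at its start. We claim that

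$$\int_{|x|\le C\Delta}|\delta a|\,dz\lesssim\varepsilon^6S^3+\Delta\varepsilon^3S^{1/2}. \tag{S8}$$

We take the window to be $[0,S]$; a shorter one is treated in the same way.

*Inner particles.* Those with $|x|\le2C_2\varepsilon^3S$ fill an area $\tilde O(\varepsilon^3S)$. By (S1) and (S7), each has $\delta a\lesssim\varepsilon^3S$. They contribute $\tilde O(\varepsilon^6S^2)$.

*Freezing the flow.* For the other particles, $x$ keeps its sign and changes by at most a factor of 2. Differentiate $\Theta^{Q(s')}_{s-s'}(z(s'))$ in $s'$ and use (S2). This gives

$$|z(s)-\Theta_sz|\le C\varepsilon^3S^2/|x|,$$

where $\Theta$ is now the flow frozen at $Q(0)$. The quantities $T$ and $\langle\phi\rangle_Q$ change by $\tilde O(\varepsilon^3S/|x|)$. Hence

$$\delta a=T\int_0^Su_s(\Theta_sz)\,ds+\tilde O(\varepsilon^6S^3/|x|),$$

with $u_s=\dot Q(s)\cdot(\phi-\langle\phi\rangle_{Q(0)})-p\,\partial_qW(s)$. The error integrates to $\tilde O(\varepsilon^6S^3)$.

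*Dephasing.* Each $u_s$ has zero mean on every frozen orbit. Consider a shell $\varrho\le|x|\le2\varrho$ in one of the three families of orbits. Let $\vartheta\in\mathbb R/\mathbb Z$ be the time along the orbit divided by $\tau$, counted from the minimum of $\mathcal V$. Then $dz=\tau\,dx\,d\vartheta$ and

$$u_s\circ\Theta_s=\sum_{n\ne0}c_n(s,x)\,e^{2\pi in(\vartheta+s\Omega)},\qquad\Omega=1/\tau.$$

By (S1), $\Omega$ is monotone in $x$ on the shell, and $|dx/d\Omega|\lesssim\varrho$. If the $c_n$ did not depend on $x$, Plancherel's theorem in $\vartheta$ and in $\Omega$ would give

$$\int_{\rm shell}\Big|\int_0^Su_s\circ\Theta_s\,ds\Big|^2dz\lesssim\varrho\sum_{n\ne0}\int_0^S|c_n|^2ds\lesssim\varrho S\varepsilon^6.$$

In general, write $c_n(s,x)$ as its value at the edge of the shell plus the integral of $\partial_xc_n$. Apply the same estimate to each term and use Minkowski's inequality. By (S2), $\partial_xu_s\lesssim\varepsilon^3/\varrho$ at fixed $\vartheta$, so the final bound is unchanged.

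By Cauchy–Schwarz, the shell contributes $\tilde O(\varrho\varepsilon^3S^{1/2})$ to (S8). Summing over dyadic shells proves the claim. No time derivative of $W$ has been used.

*Summation.* Both terms in (S8) equal $\varepsilon^{66/14}$, and there are $O(\varepsilon^{-9/14})$ windows. The flow preserves area, so the integral of $|a(t_1)-a(0)|$ over the particles considered is $\tilde O(\varepsilon^{57/14})=\tilde O(\varepsilon^{4+\gamma})$. Along their characteristics,

$$r(t_1)=f_\mu^*(a(0))-f_\mu^*(a(t_1))+\tilde O(\varepsilon^3),$$

where the error accounts for $g$ and for $Q(0)-Q_0$. The function $f_\mu^*$ is Lipschitz, and $\varepsilon^3\Delta\le\varepsilon^{4+\gamma}$. The lemma follows. ∎

### D. The reduced potential: proof of Theorem 2

We have $\Phi(0)=0$ and $\nabla\Phi(0)=-Z$. By (7) and (S3),

$$\nabla^2\Phi+B=\int_0^\infty J(a)G(a)\,da,\qquad J=(f_\mu^*)'=\frac{F_\mu'}{T_0},\qquad G=I_{\phi\otimes\phi}-\frac{I_\phi\otimes I_\phi}{T_Q}.$$

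Here $J$ is evaluated at $E_0(a)$ and $G$ at $E_Q(a)$. The separatrix area $a_c(\varpi)=2\int\sqrt{2(E_c-\mathcal V)}\,dq$ is smooth in $\varpi$. Differentiating it gives

$$s:=a_c(\mu,Q)-a_c(\mu,0)=-\sigma\cdot Q+O(\varepsilon^4).$$

The part of the integral away from $a_c$ is smooth in $\varpi$. Express each of $J,G$ as a function of the offset $y$ from its own separatrix area, and insert smooth cutoffs. The remaining part is

$$\mathcal N(s,\varpi)=\int J(y+s,\mu)\,G(y,\varpi)\,dy.$$

*Parameter dependence.* By (S1), up to three applications of $x\partial_x$ and $\partial_\varpi$ to $J$ or $G$ give $O(L^k)$. Write $y=\int_0^xT\,dx'=x\bar T$. Then $\bar T\asymp L$ obeys the same bounds, and

$$y\partial_y=(\bar T/T)\,x\partial_x,\qquad\partial_\varpi|_y=\partial_\varpi|_x-(\partial_\varpi\bar T/T)\,x\partial_x.$$

The bounds therefore hold in the variables $(y,\varpi)$ as well. It follows that $\partial_\varpi^2\mathcal N$ is bounded, and that $\partial_\varpi\mathcal N(s,0)-\partial_\varpi\mathcal N(0,0)=O(|s|\,|\log|s||^k)$. Thus

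$$\mathcal N(s,\varpi)=\mathcal N(s,0)+\varpi\cdot\partial_\varpi\mathcal N(0,0)+\tilde O(\varepsilon^4). \tag{S9}$$

*Singular parts.* Set $\varpi=0$ and $\omega(y)=1/T$. By (S1),

$$\omega'(y)=\frac2{\nu xT^3}+O(1)=\frac{\nu(1+o(1))}{2y\log^2|y|}. \tag{S10}$$

Since $T(x)-T(-x)=O(|x|L)$, we have $x(-y)=-x(y)(1+O(x))$. The first equality in (S10) then gives $\omega'(y)+\omega'(-y)=O(1)$. So the odd part of $\omega$ is Lipschitz. Let $w$ be its even part, multiplied by an even cutoff.

Subtracting $\phi(q_c)$ from $\phi$ does not change $G$. After this subtraction, (S1) shows that $I_\phi=\sigma+O(|x|L)$, and that $I_\phi$ and $I_{\phi\otimes\phi}$ have derivatives $O(L)$. Consequently

$$J=F_0'(E_c)\,w+J_1,\qquad G=-\sigma\otimes\sigma\,w+G_1, \tag{S11}$$

where $J_1,G_1$ are continuous and compactly supported, with derivatives $O(L^k)$.

In any term of $\mathcal N(s,0)$ containing $J_1$ or $G_1$, put the $s$-derivative on that factor. The other factor has derivative $O(L^k/|y|)$, so this $s$-derivative varies by $O(|s|\,|\log|s||^k)$. Such terms are therefore affine in $s$, up to $\tilde O(\varepsilon^4)$. The remaining term is

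$$|F_0'(E_c)|\,\sigma\otimes\sigma\,\Big[\int w^2dy-\frac12\int(w(y+s)-w(y))^2dy\Big].$$

*The overlap integral.* Put $y=su$. By (S10),

$$\log^2|s|\,\big[w(s(u+1))-w(su)\big]\longrightarrow\frac\nu2\log\Big|1+\frac1u\Big|\qquad(s\to0).$$

For $|y|\le|s|^{1/2}$, the left side is dominated by $C|\log|1+1/u||$. The region $|y|>|s|^{1/2}$ contributes $O(|s|^{3/2})$ to the integral.

The function $\pi^{-1}\log|1+1/u|$ is the Hilbert transform of $1_{[-1,0]}$, so it has unit $L^2$ norm. Dominated convergence gives

$$\int(w(y+s)-w(y))^2dy=\frac{\pi^2\nu^2}4\,\frac{|s|}{\log^4|s|}\,(1+o(1)).$$

Uniformly for $s=O(\varepsilon^2)$, we have $|s|/\log^4|s|=|s|/\ell^4+o(\varepsilon^2/\ell^4)$. Combining this with (S9),

$$\nabla^2\Phi=-\mu\Lambda+\mathcal L(Q)-6\kappa\,\sigma\otimes\sigma\,\frac{|\sigma\cdot Q|}{\ell^4}+o(\varepsilon^2/\ell^4),$$

where $\Lambda$ is a constant symmetric matrix and $\mathcal L$ is linear. The map $\mathcal L$ is a locally uniform limit of rescaled Hessians at $\mu=0$. It is therefore the Hessian of a cubic form $\Gamma$. Integrating twice gives (9). ∎

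*Both cases $c\ne0$ and $c=0$ occur.* Keep $H_0=p^2/2-\cos q$ and $\phi=-\cos q$ fixed. Then $6c=\partial_Q\int JG\,da$ at $Q=0$ is linear in $F$.

Add to $F$ a profile $F_1$ that vanishes at large $E$, with $-F_1'$ a nonnegative smooth bump supported near $E_c$ on one side of it. This changes $6c$ by $\int F_1'\,\partial_QG\,dE$. By (S11), at fixed $a$,

$$\partial_QG=-\sigma^3\omega'(y)+O(L^k).$$

By (S10), this diverges with opposite signs on the two sides of the separatrix. Choosing the side and height of the bump, we can give $c$ any prescribed value. Hypothesis (H1) is preserved, with a smaller $c_0$ if necessary. Multiplying the profile by a positive constant then restores (13), without changing the sign or the vanishing of $c$.
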